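\documentclass[12pt]{article}
\usepackage[american]{babel}
\usepackage{amsmath,amssymb,latexsym,theorem}
\theoremstyle{change}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
{\theorembodyfont{\rmfamily}\newtheorem{Num}[Thm]{}}
\renewcommand{\phi}{\varphi}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{-}
\newcommand{\eps}{\varepsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\proof}{\par\medskip\normalfont\emph{Proof. }}
\newcommand{\qed}{\ \hglue 0pt plus 1filll $\Box$}

\begin{document}

\title{\bf On punctured balls in CAT$(\kappa)$ spaces\\
and the topology of euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kramer's theorem that a small punctured ball in a
CAT$(\kappa)$ space has the homotopy type of the space of directions at its
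center. A homotopy inverse is built with partitions of unity, and both
homotopies run along geodesics. No algebraic topology and no theory of retracts
is needed for this. We also give a short proof of his theorem that a euclidean
building with $n$-dimensional apartments is an absolute retract of
dimension~$n$.
\end{abstract}

Let $X$ be a metric space with curvature bounded above, so that each point $o$
has a CAT$(\kappa)$ neighborhood for some $\kappa$. We assume neither
completeness nor local compactness. A point $x\neq o$ close to $o$ determines an
element $\rho(x)$ of the space of directions $\Sigma_oX$, namely the initial
direction of the geodesic from $o$ to $x$. Our main purpose is an elementary
proof of the following theorem of Kramer \cite[Thm.~A and 3.5]{Kr}.

\medskip\noindent
\textbf{Theorem A}
{\em If $X$ has curvature bounded above and $o\in X$, then
$\rho:B_\eps(o)\setminus o\to\Sigma_oX$ is a homotopy equivalence for all
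sufficiently small $\eps>0$.}

\medskip\noindent
Theorem~\ref{Main} below also covers large balls. The idea is to consider, for
$y\neq o$, the open ball of radius $d(o,y)$ around $y$. It is convex and misses
$o$. Yet every geodesic leaving $o$ roughly in the direction of $y$ enters it at
once, so this one ball serves at all small scales. These balls allow us to
construct an approximate inverse of $\rho$ on all of $\Sigma_oX$.

The selection lemma used in this construction also yields the retract property
in the next result, which is \cite[Thm.~B]{Kr}.

\medskip\noindent
\textbf{Theorem B}
{\em A euclidean building whose apartments have dimension $n$ is an absolute
retract of covering dimension $n$. Its nonempty open subsets are absolute
neighborhood retracts of covering dimension $n$.}

\medskip\medskip
According to \cite{Kr}, Theorem~A was found independently by Kleiner
(unpublished) and by Lytchak and Nagano. The only written proof in this
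generality that we know is Kramer's, to which \cite{LN} and \cite{Lyt} refer.
He lifts maps from finite complexes approximately through $\rho$, using
subdivisions and acyclic carriers, and deduces that $\rho$ is a weak
equivalence. He shows by a theorem of Wojdys\l awski that both spaces are
absolute neighborhood retracts (ANRs). They therefore have the homotopy types of
CW complexes, and Whitehead's theorem applies. We need none of these steps. We
do keep two of Kramer's ideas: points are moved towards $o$ before convex
combinations are formed, and a geodesic homotopy avoids $o$ if its endpoints
subtend an angle less than $\pi$. The selection lemma is a geodesic version of a
principle of Browder \cite{Bro}, which Horvath \cite{Hor} extended to abstract
convexity.

The retract property in Theorem~B has several proofs, for instance in
\cite{Ont} and \cite{Kr}; ours adapts Dugundji's argument \cite{Dug}. The
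dimension was computed by Lang and Schlichenmaier \cite[3.3]{LS} and by Kramer,
who follows Burillo \cite{Bur}. Like them, we use the retraction onto an
apartment from a chamber at infinity, together with Vop\v enka's criterion.
They estimate how fast asymptotic rays merge, and build coverings from this
estimate. We only observe that a certain map is locally constant, and then take
connected components. By a recent and much deeper theorem of Lytchak
\cite{Lyt}, whose proof uses Theorem~A, covering dimension and geometric
dimension agree for all complete CAT$(\kappa)$ spaces. Kramer's application of
Theorem~A to the rigidity of homeomorphisms is not treated here.

\medskip\noindent\textbf{Outline of the paper.}\\
Section~1 states the comparison geometry that we use and proves the selection
lemma. Theorem~A is proved in Section~2, and Theorem~B in Section~3. These two
sections are independent of each other. The Appendix lists the textbook results
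on retracts and dimension that are needed for Theorem~B.

\section{Convex sets in CAT$(\kappa)$ spaces}

Open and closed balls are written $B_r(x)$ and $\bar B_r(x)$. The model surface
of curvature $\kappa$ is $M_\kappa$, and $D_\kappa\in(0,\infty]$ is its
diameter. In this section and the next, $X$ is a CAT$(\kappa)$ space in the
sense of \cite[II.1.1]{BH}.

\begin{Num}\textbf{Geodesics.}\label{Geodesics}\\
If $d(x,y)<D_\kappa$, there is exactly one geodesic segment $[x,y]$. Its point
$[x,y]_t$ at distance $t\,d(x,y)$ from $x$ depends continuously on $x$, $y$ and
$t\in[0,1]$. Hence two continuous maps $f,g$ into $X$ with
$d(f(z),g(z))<D_\kappa$ for all $z$ are joined by the \emph{geodesic homotopy}
$[f(z),g(z)]_t$. We call $K\subseteq X$ \emph{convex} if $d(x,y)<D_\kappa$ and
$[x,y]\subseteq K$ for all $x,y\in K$. Balls of radius less than $D_\kappa/2$
are convex. For all this, see \cite[II.1.4]{BH}.
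\end{Num}

\begin{Num}\textbf{Angles and directions.}\label{Angles}\\
Fix $o\in X$. For $x\in B_{D_\kappa}(o)\setminus o$, let $x(t)$ be the point of
$[o,x]$ at distance $t$ from $o$. The Alexandrov angle
$\angle_o(x,y)\in[0,\pi]$ satisfies
\begin{equation}\tag{$*$}
2\sin\frac{\angle_o(x,y)}2=\lim_{t\to0}\frac{d(x(t),y(t))}t .
\end{equation}
It is a continuous pseudometric, and it is at most the corresponding angle of a
comparison triangle in $M_\kappa$; see
\cite[II.3.1, I.1.14, II.3.3, II.1.7]{BH}. The \emph{space of directions}
$(\Sigma_oX,\angle_o)$ is the completion of the associated metric space. Thus
the natural map $\rho:B_{D_\kappa}(o)\setminus o\to\Sigma_oX$ is continuous, and
it maps each punctured ball around $o$ onto a dense set. By Nikolaev's theorem
\cite[II.3.19]{BH}, $\Sigma_oX$ is a CAT$(1)$ space.
\end{Num}

\begin{Num}\textbf{Partitions of unity.}\label{Partitions}\\
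An open covering $(U_i)_{i\in I}$ of a metric space $Z$ has a subordinate
partition of unity \cite[41.4, 41.7]{Mun}. Dividing it by its pointwise maximum,
we get continuous functions $t_i:Z\to[0,1]$ with $\max_it_i=1$, whose supports
$F_i\subseteq U_i$ form a locally finite closed covering of $Z$.
\end{Num}

\begin{Lem}[The Selection Lemma]\label{Selection}
Let $K\subseteq X$ be convex and nonempty, and let $Z$ be a metric space. For
each $z\in Z$ let $K_z\subseteq K$ be convex. Suppose that every point of $Z$
has a neighborhood $U$ with $\bigcap_{z\in U}K_z\neq\emptyset$. Then there is a
continuous map $g:Z\to K$ with $g(z)\in K_z$ for all $z$.

\proof
Choose an open covering $(U_i)_{i\in I}$ of $Z$, points
$x_i\in\bigcap_{z\in U_i}K_z$, and functions $t_i$ as in \ref{Partitions}. Fix a
total order on $I$ and a point $g_0\in K$. Given $z$, take a finite list
$i_1<\dots<i_m$ that includes all $i$ with $t_i(z)>0$, and put
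\[
g_k=[g_{k-1},x_{i_k}]_{t_{i_k}(z)}\quad(k=1,\dots,m),\qquad g(z)=g_m .
\]
A step with parameter $0$ changes nothing, so $g(z)$ does not depend on the
list. Locally a single list will do, so $g$ is continuous. Some step has
parameter $1$, and it ends in $K_z$. Every later step is either trivial or moves
towards a point of the convex set $K_z$. Hence $g(z)\in K_z$.
\qed
\end{Lem}

\section{A homotopy inverse for the direction map}

Let $o\in X$ and $0<\eps<D_\kappa/2$, and write $Y=B_\eps(o)\setminus o$. For
$y\in Y$ we put
\[
P_y=\{x\in B_\eps(o)\mid d(x,y)<d(o,y)\}.
\]
This set is contained in $Y$. As an intersection of two convex balls, it is
convex.

\begin{Lem}\label{Balls}
Let $x,y\in Y$.
\begin{enumerate}
\item[(1)] If $x\in P_y$, then $\angle_o(x,y)<\pi/2$.
\item[(2)] If $\angle_o(x,y)<\pi/3$, then $x(t)\in P_y$ for all small $t>0$.
\end{enumerate}

\proof
(1) Let $\bar o,\bar x,\bar y$ be a comparison triangle in $M_\kappa$. Then
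$\bar x$ lies in the open disk around $\bar y$ whose boundary passes through
$\bar o$. This disk has radius less than $D_\kappa/2$, so it lies strictly on
one side of its tangent line at $\bar o$. Hence the angle at $\bar o$ is less
than $\pi/2$, and so is $\angle_o(x,y)$.

(2) By $(*)$ we have $d(x(t),y(t))<t$ for all small $t>0$. For these $t$,
\[
d(x(t),y)<t+d(y(t),y)=d(o,y).
\]
\qed
\end{Lem}

\begin{Prop}\label{Inverse}
There is a continuous map $g:\Sigma_oX\to Y$ such that
$\angle_o(\xi,\rho(g(\xi)))<\pi$ for all $\xi\in\Sigma_oX$.

\proof
The balls $V_y=B_{\pi/3}(\rho(y))$, for $y\in Y$, cover $\Sigma_oX$. By
\ref{Partitions} there is a locally finite closed covering $(F_y)_{y\in Y}$ with
$F_y\subseteq V_y$. For $\xi\in\Sigma_oX$ we put
\[
I(\xi)=\{y\in Y\mid\xi\in F_y\}\quad\text{and}\quad
K_\xi=\bigcap_{y\in I(\xi)}P_y .
\]
The set $I(\xi)$ is finite and nonempty. So $\bigcap_{y\in I(\xi)}V_y$ is a
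neighborhood of $\xi$, and by density it contains $\rho(x)$ for some $x\in Y$.
By \ref{Balls}(2) we have $x(t)\in K_\xi$ for small $t>0$. Thus $K_\xi$ is
nonempty.

Since the covering is closed and locally finite, all $\eta$ near $\xi$ satisfy
$I(\eta)\subseteq I(\xi)$, and hence $K_\eta\supseteq K_\xi$. Therefore
Lemma~\ref{Selection} applies, with $K=B_\eps(o)$, and gives a continuous map
$g$ with $g(\xi)\in K_\xi\subseteq Y$. For any $y\in I(\xi)$ we get from
\ref{Balls}(1) that
\[
\angle_o(\xi,\rho(g(\xi)))\leq\angle_o(\xi,\rho(y))+\angle_o(y,g(\xi))
<\pi/3+\pi/2<\pi .
\]
\qed
\end{Prop}

\begin{Thm}\label{Main}
Let $X$ be a CAT$(\kappa)$ space and let $N\subseteq B_{D_\kappa}(o)$ be a
neighborhood of $o$ that contains $[o,x]$ for every $x\in N$. Then
$\rho:N\setminus o\to\Sigma_oX$ is a homotopy equivalence.

\proof
Choose $\eps<D_\kappa/2$ with $B_\eps(o)\subseteq N$, and let $Y$ and $g$ be as
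above. Since $\Sigma_oX$ is CAT$(1)$, Proposition~\ref{Inverse} shows that a
geodesic homotopy joins $\rho\circ g$ to the identity.

For $x\in Y$, the same proposition with $\xi=\rho(x)$ gives
$\angle_o(x,g(\rho(x)))<\pi$. So the segment
$[x,g(\rho(x))]\subseteq B_\eps(o)$ does not pass through $o$. The geodesic
homotopy from the identity of $Y$ to $g\circ\rho$ therefore stays in $Y$. Thus
$\rho:Y\to\Sigma_oX$ is a homotopy equivalence.

Finally, the inclusion $Y\to N\setminus o$ has the homotopy inverse
$x\mapsto x(\min\{d(o,x),\eps/2\})$. Both homotopies slide $x$ along $[o,x]$.
\qed
\end{Thm}

Theorem~A follows if we take for $N$ a small ball inside a CAT$(\kappa)$
neighborhood of $o$. The case $N=X\subseteq\bar B_{D_\kappa/2}(o)$ is
\cite[3.5]{Kr}.\footnote{The passage from small balls to large ones by radial
shrinking is also noted in \cite[2.2]{Lyt}.}

\section{Euclidean buildings are finite dimensional absolute retracts}

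The retract property holds for all CAT$(0)$ spaces, and we begin with it.

\begin{Prop}\label{AR}
Every nonempty CAT$(0)$ space $X$ is an absolute retract.

\proof
Let $X$ be embedded topologically as a closed subset of a metric space
$(Z,\delta)$. For $z\in Z\setminus X$ let $K_z\subseteq X$ be the convex hull of
\[
S_z=\{a\in X\mid\delta(z,a)<2\delta(z,X)\}.
\]
The set $S_z$ is nonempty, and each $a\in S_z$ lies in $S_u$ for all $u$ near
$z$. Lemma~\ref{Selection} gives a continuous map $g:Z\setminus X\to X$ with
$g(z)\in K_z$. We extend $g$ by the identity on $X$.

It remains to check continuity at a point $b\in X$. Let $B$ be a ball around $b$
in the CAT$(0)$ metric. Every $a\in S_z$ satisfies $\delta(a,b)<3\delta(z,b)$.
So $S_z\subseteq B$ for all $z\in Z\setminus X$ near $b$. Then
$g(z)\in K_z\subseteq B$, because $B$ is convex.
\qed
\end{Prop}

\begin{Num}\textbf{Euclidean buildings.}\label{Buildings}\\
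From now on $X$ is a euclidean building in the sense of Tits; the axioms can be
found in \cite{Par} or \cite[6.1]{Kr}. It need not be complete or simplicial.
Its \emph{charts} are isometric embeddings $\EE^n\to X$, and their images are
the \emph{apartments}. We may assume $n\geq1$. We fix a chart $\phi_0$ and an
open Weyl chamber $C\subseteq\EE^n$ with tip $0$. This is an open convex cone,
and $-C$ is an open Weyl chamber as well. We call a chart \emph{adapted} if it
agrees with $\phi_0$ on some translate of $C$. We use three standard facts.
\begin{enumerate}
\item[(a)] $X$ is a CAT$(0)$ space \cite[2.10]{Par}. In particular, apartments
are convex and $X$ is locally connected.
\item[(b)] For $e\in X$, the space $\Sigma_eX$ is a spherical building with its
CAT$(1)$ metric, and its chambers are given by the Weyl chambers with tip $e$;
see \cite[1.14]{Par} and \cite[4.4]{KL}. In particular, the directions pointing
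into an open Weyl chamber with tip $e$ form an open subset of $\Sigma_eX$.
\item[(c)] The images of the adapted charts cover $X$, and there is a
$1$-Lipschitz map $p:X\to\EE^n$ with $p\circ\phi=\mathrm{id}$ for every adapted
chart $\phi$. This is the retraction from a chamber at infinity
\cite[1.20]{Par}, read in the chart $\phi_0$.
\end{enumerate}
\end{Num}

\begin{Lem}\label{Constant}
Let $w\in\EE^n$. For $x\in p^{-1}(w-C)$ choose an adapted chart $\phi$ whose
image contains $x$, and put $q_w(x)=\phi(w)$. Then $q_w$ is well defined and
locally constant, and $d(x,q_w(x))=|w-p(x)|$.

\proof
Fix $x$ and $\phi$, and put $e=\phi(w)$. As $x=\phi(p(x))$, we have
$d(x,e)=|w-p(x)|$, and $x$ lies in the open Weyl chamber $\phi(w-C)$ with tip
$e$. By (b) and the continuity of directions, every $y$ sufficiently near $x$
has the same direction at $e$ as $\phi(w-v)$, for some $v\in C$. For $t>0$, the
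point $z_t=\phi(w+tv)$ then satisfies $\angle_e(y,z_t)=\pi$. By angle
comparison, $e\in[y,z_t]$.

Let $\psi$ be any adapted chart whose image contains $y$. Since $C$ is an open
cone, $w+tv$ eventually lies in any given translate of $C$. So $z_t=\psi(w+tv)$
for large $t$. By convexity, the image of $\psi$ contains $e$, and hence
$e=\psi(p(e))=\psi(w)$. The case $y=x$ shows that $q_w$ is well defined, and the
general case shows that it is constant near $x$.
\qed
\end{Lem}

The following consequence is also implied by the Lipschitz lightness of $p$,
which David \cite{Dav} derives from the estimates in \cite{LS}.

\begin{Cor}\label{Light}
There is a constant $L$ such that $\diam M\leq Lr$ for every $r>0$ and every
nonempty connected set $M\subseteq X$ with $\diam p(M)\leq r$.

\proof
Fix $v$ with $\bar B_1(v)\subseteq C$. Pick $x_0\in M$ and put $w=p(x_0)+rv$.
For all $x\in M$ we have $w-p(x)\in\bar B_r(rv)\subseteq C$. By \ref{Constant},
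$q_w$ is defined and constant on $M$, and every point of $M$ is within distance
$r(|v|+1)$ of its value. So $L=2(|v|+1)$ works.
\qed
\end{Cor}

\emph{Proof of Theorem~B.}
By \ref{Vopenka} and \ref{Dimension}, $\EE^n$ has open coverings
$\mathfrak U_1,\mathfrak U_2,\dots$ of order at most $n+1$, each refining the
one before, whose meshes tend to $0$. Let $\mathfrak W_k$ consist of the
connected components of the sets $p^{-1}(U)$, for $U\in\mathfrak U_k$. They are
open, since $X$ is locally connected. A point $x$ lies in exactly one component
of $p^{-1}(U)$ for each $U$ containing $p(x)$, so $\mathfrak W_k$ is a covering
of order at most $n+1$. If $U'\subseteq U$, then each component of $p^{-1}(U')$
lies in a component of $p^{-1}(U)$, so $\mathfrak W_{k+1}$ refines
$\mathfrak W_k$. The meshes tend to $0$ by \ref{Light}. Hence $\dim X\leq n$ by
\ref{Vopenka}.

A nonempty open set $V\subseteq X$ contains a small $n$-cube in some apartment.
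Thus $n\leq\dim V\leq\dim X\leq n$ by \ref{Dimension}. Finally, $X$ is an
absolute retract by \ref{AR}, and so $V$ is an ANR by \ref{Retracts}.
\qed

\section{Appendix}

The following classical results were used in Section~3 only.

\begin{Num}\textbf{Retracts.}\label{Retracts}\\
A metrizable space is an \emph{absolute (neighborhood) retract} if, whenever it
is embedded as a closed subset of a metric space $Z$, it is a retract of $Z$ (of
a neighborhood in $Z$). The class of ANRs is closed under passing to open
subsets \cite[III.7.9]{Hu}.
\end{Num}

\begin{Num}\textbf{Covering dimension.}\label{Dimension}\\
Both $\EE^n$ and $[0,1]^n$ have covering dimension $n$, and $\dim S\leq\dim Z$
for every subspace $S$ of a metric space $Z$; see \cite{Nag}. The \emph{order}
of a covering is the largest number of members that share a point. Its
\emph{mesh} is the supremum of the diameters of its members.
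\end{Num}

\begin{Thm}[Vop\v enka]\label{Vopenka}
A metric space has covering dimension at most $n$ if and only if it has a
sequence of open coverings of order at most $n+1$, each refining the one before,
whose meshes tend to $0$.
\end{Thm}
A proof is given in \cite[V.1]{Nag}.

\end{document}
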